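\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tC}{\mathbf{C}}
\newcommand{\tD}{\mathbf{D}}
\newcommand{\tE}{\mathbf{E}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\tG}{\mathbf{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cl}{\mathrm{Cl}}
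\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title[The Hasse principle and Reeder puzzles]
{Real surfaces, the Hasse principle,\\ and Reeder puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of virtual cohomological dimension at most $2$.
Colliot-Th\'el\`ene and Scheiderer conjectured that a torsor under a simply connected $k$-group $G$
is trivial if it is trivial over all real closures of $k$.
We prove this when $G$ is split by a quadratic extension,
assuming Serre's Conjecture~II for the factors of type $\tE_8$.
Thus for type $\tE_8$ the two conjectures are equivalent,
and the Hasse principle holds for all groups of type $\tE_8$ over function fields of real surfaces.

Over such a function field we compute $H^1(k,G)$ for every simply connected real group $G$.
The method is to solve Reeder puzzles over the space of orderings of $k$.
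\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Throughout, semisimple groups are connected, and $k$ is a field of characteristic $0$
of \emph{virtual cohomological dimension at most $2$}.
This means that $\operatorname{cd}k(\ii)\le 2$, where $\ii^2=-1$.
The main example is the function field of a real surface.
Let $\Omega_k$ be the space of orderings of $k$, and let $k_\xi$ be the real closure at $\xi\in\Omega_k$.
For a \emph{simply connected} semisimple $k$-group $G$ we have the localization map
\[
\loc\colon H^1(k,G)\longrightarrow\prod_{\xi\in\Omega_k}H^1(k_\xi,G).
\]
Borovoi and Evenor \cite{BE} described the factors on the right
as sets of equivalence classes in generalized Reeder puzzles,
and used this to count the connected components of real homogeneous spaces.
To pass from real closed fields to $k$, one must answer two questions.

\begin{question}\label{q:1}
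Is the map $\loc$ injective?
\end{question}

\begin{question}\label{q:2}
What is its image?
\end{question}

The Hasse principle conjecture of Colliot-Th\'el\`ene and Scheiderer, see \cite[p.~652]{BP2},
predicts a positive answer to Question \ref{q:1}.
For fields without orderings it is Serre's Conjecture~II.
For an extension $K/k$ we write $H^1(K/k,G)$ for the kernel of $H^1(k,G)\to H^1(K,G)$.

\begin{theorem}\label{thm:inj}
Let $G$ be a simply connected semisimple $k$-group that splits over a quadratic extension $K/k$.
Then $\loc$ is injective on $H^1(K/k,G)$.
\end{theorem}

\begin{corollary}\label{cor:HP}
Let $G$ and $K$ be as in Theorem \ref{thm:inj}.
If $G$ has a factor of type $\tE_8$, assume that the split group of type $\tE_8$ has trivial $H^1$ over $K(\ii)$.
Then $\loc$ has trivial kernel.
If $K=k(\ii)$, then $H^1(k,G)=H^1(K/k,G)$, and $\loc$ is injective.
\end{corollary}

In particular, \emph{for type $\tE_8$ the Hasse principle conjecture is equivalent to Serre's Conjecture~II}.
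The assumption on $\tE_8$ is known when $k$ is a finite extension of $R(x,y)$ or of $R((x,y))$,
with $R$ real closed, by de Jong, He and Starr \cite{dJHS}
and by Colliot-Th\'el\`ene, Gille and Parimala \cite{CGP}, respectively.
Over these fields Corollary \ref{cor:HP} is unconditional.
It applies to every group of type $\tE_8$ and to every simply connected group defined over $R$.

We turn to Question \ref{q:2}.
Let $G$ be a simply connected absolutely simple $\R$-group.
In \cite{BE} it is given by a Dynkin diagram $D$, an automorphism $\tau$ of $D$ with $\tau^2=1$,
and a coloring $t$ of the fixed subdiagram $D^\tau$.
The same data define a model over $\Q$, see Construction \ref{con:models}; we denote it again by $G$.
Let $V$ be the $\F$-space of labelings of $D^\tau$,
and let $\Cl$ be the set of their classes in the Reeder puzzle.
Then $H^1(k_\xi,G)=\Cl$ for all $\xi$.

A \emph{fan} is a set of four orderings of $k$
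such that every element of $k^\times$ is negative in an even number of them.
We call a map $c\colon\Omega_k\to\Cl$ \emph{admissible} if it is locally constant
and for every fan $\{\xi_1,\xi_2,\xi_3,\xi_4\}$ there exist labelings $v_j\in c(\xi_j)$ with
\[
v_1+v_2+v_3+v_4=0 .
\]

\begin{theorem}\label{thm:image}
Let $G$ be as above, and assume that $\ii\notin k$.
Then $\loc$ is a bijection of $H^1(k(\ii)/k,G)$ onto the set of admissible maps $\Omega_k\to\Cl$.
\end{theorem}

By Corollary \ref{cor:HP}, this computes the whole set $H^1(k,G)$
if $G$ is not of type $\tE_8$, and for all $G$ if $k$ is the function field of a real surface.
Here is the case of $\tE_8$.

\begin{corollary}\label{cor:E8}
Let $k$ be a finite extension of $R(x,y)$ or of $R((x,y))$, with $R$ real closed.
The isomorphism classes of $k$-groups of type $\tE_8$ correspond bijectively
to the locally constant maps $\Omega_k\to\{\text{compact},\,EVIII,\,EIX\}$ with the following property:
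if two orderings of a fan have the value ``compact'', then the other two have equal values.
\end{corollary}

The method is as follows.
A class in $H^1(K/k,G)$ is represented by a labeling of the Dynkin diagram
whose labels are sign functions of elements of $k^\times$.
Two classes have the same localization when the labelings are Reeder equivalent at each ordering separately.
We must join them by moves made at all orderings at once.
In virtual dimension at most $1$ every locally constant function is a sign function, and moves can be localized.
In dimension $2$ the fans prevent this.
Moreover, the solvability of a system of sign conditions cannot in general be tested
on finite sets of orderings, even for $\R(x,y)$; see \cite{GM}.
We show that for the diagrams $\tE_6$, $\tE_7$, $\tE_8$ the two labelings can nevertheless be joined
by finitely many steps, each of which takes place in a subsystem of type $\tA$ or $\tD$ (Theorem \ref{thm:puzzle}).
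A step does not change the cohomology class, by the Hasse principle for classical groups.

For number fields, the Hasse principle is the theorem of Kneser, Harder and Chernousov.
In virtual dimension at most $1$, both questions were answered by Scheiderer \cite{Sch},
following Colliot-Th\'el\`ene \cite{CT}; see also \cite{Ch1}.
In virtual dimension $2$, Bayer-Fluckiger and Parimala \cite{BP2} answered Question \ref{q:1}
for the classical groups and for types $\tG_2$ and $\tF_4$.
Chernousov \cite{Ch2} proved the Hasse principle for quasi-split groups
of types ${}^{3,6}\tD_4$, $\tE_6$ and $\tE_7$; see also Gille \cite{Gi1}.
To our knowledge, injectivity was open for the real forms of $\tE_6$, $\tE_7$ and $\tE_8$ even over $\R(x,y)$.
The reduction to a torus split by $K$ and the use of its root subgroups are standard \cite{We,Gi1,Ch2};
for fields without orderings they already give Theorem \ref{thm:inj}.
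Our tools concerning orderings are theorems of Becker, Br\"ocker and Marshall.
For $\mathbf{SU}_2$ and $\mathbf{SU}_3$, the description of the image in Theorem \ref{thm:image}
amounts to Br\"ocker's fan criteria for principal and basic sets, see \cite{ABR}.
We do not treat groups of types $\tD_4$, $\tE_6$, $\tE_7$ that are not split by a quadratic extension,
and we prove no new case of Serre's Conjecture~II.

The plan is the following.
Section \ref{sec:torus} expresses cohomology classes by labelings.
Sections \ref{sec:ord} and \ref{sec:tuples} contain the results on orderings that we need.
In Section \ref{sec:puzzles} we set up the puzzles over a space of orderings,
and in Sections \ref{sec:E6}--\ref{sec:E8} we solve them.
The results above are proved in Section \ref{sec:proofs}.
In Section \ref{sec:hom} we classify rational maps from a real surface to a real homogeneous space
and work out an example.


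\section{Galois cohomology of groups split by a quadratic extension}
\label{sec:torus}

We fix a quadratic extension $K=k(\sqrt d)$ and denote its conjugation by a bar.
Let $\Omega\subset\Omega_k$ be the set of orderings in which $d<0$.
It is a profinite space, equal to $\Omega_k$ if $K=k(\ii)$.
The \emph{sign} of $f\in k^\times$ is the function $\Omega\to\F$ equal to $1$ exactly where $f<0$.
The signs form an $\F$-space $\Sigma$ of locally constant functions,
which contains the constants and separates points.
If $V$ is a finite $\F$-space with trivial Galois action, we obtain a surjective sign map
\[
H^1(k,V)=k^\times\otimes V\longrightarrow\Sigma\otimes V .
\]
We regard the elements of $\Sigma\otimes V$ as functions $\Omega\to V$.

\begin{lemma}[well known, cf.~\cite{We}]\label{lem:torus}
Let $G$ be a semisimple $k$-group split by $K$.
Let $T$ be a maximal torus such that $T_K=B\cap\overline B$ for a Borel subgroup $B\subset G_K$.
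Then $H^1(K/k,G)$ is the image of $H^1(k,T)$.
\end{lemma}

\begin{proof}
Since $T_K$ is split, the image lies in $H^1(K/k,G)$.
Let $\mathcal B$ be the variety of Borel subgroups of $G_K$.
The $G$-orbit of $B$ in $R_{K/k}\mathcal B$ is open and isomorphic to $G/T$.
If a cocycle $z$ is trivial over $K$, then the twist of $R_{K/k}\mathcal B$ by $z$
is isomorphic to $R_{K/k}\mathcal B$, which is $k$-rational.
Hence its open subset ${}_z(G/T)$ has a $k$-point,
and the class of $z$ comes from $T$ by \cite[I.5.4, Proposition 37]{Se}.
\end{proof}

\begin{construction}\label{con:models}
Take a split simply connected simple group with diagram $D$ and Chevalley generators $e_j,f_j$.
Twist it along $K/k$ by the involution $e_j\mapsto -f_j$, $f_j\mapsto -e_j$.
We obtain a group $G_0$ with a maximal torus $T$, on whose roots the conjugation acts by $-1$.
For $\xi\in\Omega$ the group $G_0$ is compact over $k_\xi$.
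Let $\tau\in\Aut\,D$ with $\tau^2=1$ act by permuting the generators.
Twisting along $K/k$ by $\tau$ gives a pair $({}_\tau G_0,{}_\tau T)$ as in Lemma \ref{lem:torus}.

Separating the vertices of $D^\tau$ from the others, we see that ${}_\tau T$ is the product
of a torus $T(D^\tau)$ and the Weil restriction of a split $K$-torus.
Hence $H^1(k,{}_\tau T)=H^1(k,T(D^\tau))$.
This group is killed by $2$, so it is a quotient of $H^1(k,V)$, where
\[
V=T(D^\tau)[2].
\]
The simple coroots of $D^\tau$ form a basis of $V$; thus $V$ is the space of labelings of $D^\tau$.
The adjoint torus decomposes in the same way.
For a continuous homomorphism $t\colon\Gal(\bar k/k)\to T^\ad(D^\tau)[2]$
we denote by ${}_{t\tau}G_0$ the twist of ${}_\tau G_0$ by $t$.
For a root $\alpha$, let $t_\alpha\in\Sigma$ be the sign of $\alpha\circ t\in H^1(k,\mu_2)$.

The same construction for $\Q(\ii)/\Q$, with $t$ factoring through $\Gal(\Q(\ii)/\Q)$,
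gives the models over $\Q$ used in Theorem \ref{thm:image}.
For them the functions $t_\alpha$ are constant.
\end{construction}

\begin{proposition}\label{prop:labelings}
Let $G$ be a simply connected absolutely simple $k$-group split by $K$.
\begin{enumerate}
\item[(i)] We have $G\simeq{}_{t\tau}G_0$ for some $\tau$ and $t$,
and $H^1(K/k,G)$ is the image of $H^1(k,V)$.
\item[(ii)] For $\xi\in\Omega$, the set $H^1(k_\xi,G)$ is the set of classes in $V$ under the moves
\begin{equation}\label{eq:move}
\M_\alpha\colon v\mapsto v+\big(\langle\alpha,v\rangle+t_\alpha(\xi)\big)\alpha^\vee,
\end{equation}
where $\alpha$ runs over the simple roots of $D^\tau$.
\item[(iii)] Let $x\in H^1(k,V)$ have sign $a$.
Its image in $H^1(k_\xi,G)$ is the class of $a(\xi)$ if $\xi\in\Omega$, and is trivial if $\xi\notin\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $*$-action of $G$ factors through $\Gal(K/k)$, and the opposition involution is central in $\Aut\,D$.
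Hence $G$ is an inner form of some ${}_\tau G_0$.
Lemma \ref{lem:torus}, applied to the adjoint group of ${}_\tau G_0$ and then to $G$, gives (i).
Over $\R$, assertion (ii) is \cite[Theorems 3.2 and 4.6]{BE},
the bijection being induced by the inclusion of $V$ in $G$.
It holds over $k_\xi$ because the groups involved come from the field of real algebraic numbers,
and by Tarski's principle $H^1$ is unchanged under extensions of real closed fields.
This also gives (iii) for $\xi\in\Omega$.
For $\xi\notin\Omega$ the torus splits over $k_\xi$.
\end{proof}

\begin{theorem}[Bayer-Fluckiger and Parimala \cite{BP2}]\label{thm:BP}
The map $\loc$ is injective for simply connected absolutely simple $k$-groups
of types $\tA$, $\tB$, $\tC$, $\tD$ (not trialitarian), $\tG_2$ and $\tF_4$.
\end{theorem}


\section{Orderings: definitions and known results}
\label{sec:ord}

In Sections \ref{sec:ord} and \ref{sec:tuples} we assume that $\Omega\ne\emptyset$.
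(Otherwise $\Sigma=0$, and the puzzles below have only one labeling.)
Then $(\Omega,\Sigma)$ is a space of orderings in the sense of Marshall \cite{Ma2}, written additively.
Every finite subset of $\Omega$ lies in a finite \emph{subspace} $Y$,
and $(Y,\Sigma|_Y)$ is again a space of orderings.

By an \emph{$N$-tuple} we mean an element $\varphi=(f_1,\dots,f_N)\in\Sigma^N$, that is, a reduced quadratic form.
Its \emph{weight} $n\colon\Omega\to\Z$ counts the entries equal to $1$, and its \emph{signature} is $N-2n$.
Two $N$-tuples are \emph{isometric} if their weights coincide.
A tuple is \emph{isotropic} if some shorter tuple has the same signature.
We write $-\varphi$ for $(f_1+1,\dots,f_N+1)$, and $\perp$ for concatenation.
A \emph{fan of order $2^r$} is a subset of $\Omega$ that can be identified with $\F^r$
in such a way that $\Sigma$ restricts to the space of affine functions.
A fan without further qualification has order $4$, as in the Introduction.

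We use the following facts, valid in every space of orderings.
\begin{enumerate}
\item[(O1)] If $\varphi,\psi$ are nonempty and $\varphi\perp-\psi$ is isotropic,
then $\varphi$ and $\psi$ are isometric to tuples with the same last entry \cite[Section 2.2]{Ma2}.
\item[(O2)] A locally constant function $\Omega\to\Z$ is the signature of a tuple
if its sum over every fan of order $2^r$, $r\ge1$, is divisible by $2^r$ \cite{BB,Ma1}.
\item[(O3)] An anisotropic tuple remains anisotropic on some finite subspace \cite[Theorem 4.3.1]{Ma2}.
\item[(O4)] Let $A,B$ be disjoint clopen sets.
Suppose that on every finite subspace some element of $\Sigma$ equals $0$ on $A$ and $1$ on $B$.
Then some element of $\Sigma$ does so on all of $\Omega$ \cite[Theorem IV.7.12]{ABR}.
\item[(O5)] Every finite space is built from one-point spaces by direct sums and extensions \cite[Theorem 4.2.2]{Ma2}.
A direct sum is a disjoint union with the product of the spaces of functions.
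The extension of $Y$ is $Y\times\F$ with the functions $(y,\varepsilon)\mapsto f(y)+u\varepsilon$,
where $f$ is a function of the space $Y$ and $u\in\F$.
\end{enumerate}

A \emph{block} is a finite union of at least two disjoint pairs of orderings,
any two of which together form a fan.

\begin{lemma}\label{lem:blocks}
There are no fans of order greater than $4$ in $\Omega$.
Every finite subspace $Y$ is a disjoint union of blocks and single points with the following property:
a function $Y\to\F$ lies in $\Sigma|_Y$ if and only if, in each block, it has the same sum over all pairs.
Every fan in $Y$ is the union of two pairs of one of these blocks.
\end{lemma}

\begin{proof}
Since $H^3(k(\ii),\F)=0$, the cup product with $(-1)$ maps $H^2(k,\F)$ onto $H^3(k,\F)$.
By Merkurjev's theorem $H^2(k,\F)$ is generated by symbols.
Restricting to real closures, we see that a product of three functions from $\Sigma$
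is a sum of products of two.
This is false for the three coordinate functions on $\F^3$, whence the first assertion.

The extension of a space with at least two points contains a fan.
Hence, by (O5), a finite space without fans is a direct sum of points.
The extension of a space containing a fan contains a fan of order $8$.
Therefore $Y$ is a direct sum of points and of extensions of direct sums of at least two points.
This is the second assertion.
It follows that the subsets of $Y$ over which all $f\in\Sigma$ have sum zero
are the unions of pairs that use an even number of pairs from each block.
This gives the last assertion.
\end{proof}

The quadruples $(\xi_j)\in\Omega^4$ with $\sum_j f(\xi_j)=0$ for all $f\in\Sigma$ form a closed set $Z\subset\Omega^4$.
Since $\Sigma$ separates points, the entries of a quadruple in $Z$ either form a fan or coincide in pairs.

\begin{proposition}\label{prop:sep}
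Let $A,B\subset\Omega$ be disjoint closed sets.
Assume that no fan has three points in one of them and the fourth in the other.
Then there is $f\in\Sigma$ equal to $0$ on $A$ and to $1$ on $B$.
\end{proposition}

\begin{proof}
The set $Z$ does not meet $(A^3\times B)\cup(B^3\times A)$.
By compactness this remains true for some disjoint clopen neighborhoods of $A$ and $B$,
so we may assume that $A$ and $B$ are clopen.
In a block, the prescribed values have the same sum over all pairs contained in $A\cup B$, by assumption.
We can choose the remaining values so that the other pairs have this sum too.
Now apply Lemma \ref{lem:blocks} and (O4).
\end{proof}

In particular, to separate two closed sets it suffices to separate them on each fan.


\section{Weights of tuples}
\label{sec:tuples}

We call four integers $n_1,\dots,n_4\in[0,N]$ \emph{$N$-balanced} if their sum is even and
\begin{equation}\label{eq:bal}
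0\le n_1+n_2+n_3-n_4\le 2N
\end{equation}
for every numbering of them.
The weights of four vectors in $\F^N$ with sum zero are $N$-balanced:
this is clear for $N=1$, and the conditions are additive.

\begin{proposition}\label{prop:weights}
A locally constant function $n\colon\Omega\to\{0,\dots,N\}$ is the weight of an $N$-tuple
if and only if its values on every fan are $N$-balanced.
\end{proposition}

\begin{proof}
We have just seen that the condition is necessary. Assume that it holds.
We first construct the tuple on a finite subspace.
By Lemma \ref{lem:blocks} it suffices to treat a block.
Let $(p_j,p_j')$ be the values of $n$ on its pairs, and set $\delta=\max_j|p_j-p_j'|$.
The assumption gives
\[
\delta\equiv p_j+p_j'\pmod 2,\qquad \delta\le p_j+p_j'\le 2N-\delta\qquad\text{for all }j .
\]
Fix $e\in\F^N$ of weight $\delta$.
Choose $v_j\in\F^N$ with $(\delta+p_j-p_j')/2$ ones in the support of $e$
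and $(p_j+p_j'-\delta)/2$ ones outside it.
Then $v_j$ and $v_j+e$ have weights $p_j$ and $p_j'$.
Assigning these vectors to the $j$-th pair, we obtain the required tuple on the block.

By (O2) and Lemma \ref{lem:blocks}, the function $N-2n$ is the signature of a tuple $\varphi$,
which we take as short as possible.
By (O3) and the preceding construction, the length of $\varphi$ is at most $N$.
It has the parity of $N$, and we complete $\varphi$ by copies of $(0,1)$.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $n_1,\dots,n_4$ be $N$-balanced for some $N$.
Let $\phi$ be a function such that $\phi(0)=0$,
and $\phi(j)\in\{2,3,4,5\}$, $\phi(j)\equiv j\pmod 2$ for $j>0$.
Then the numbers $\phi(n_j)$ are $7$-balanced.
If they are at most $4$, they are $6$-balanced.
\end{lemma}

\begin{proof}
The number $s=\phi(n_1)+\phi(n_2)+\phi(n_3)-\phi(n_4)$ is even,
and it is at most $15$, respectively $12$.
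If two of $n_1,n_2,n_3$ are nonzero, then $s\ge-1$, so $s\ge0$.
If, say, $n_1=n_2=0$, then $n_3=n_4$ by \eqref{eq:bal}, and $s=0$.
\end{proof}

\begin{lemma}\label{lem:common}
Let $\varphi,\varphi'$ be $m$-tuples with weights $n,n'$. Set $\Delta=n'-n$, and let $1\le l\le m$.
Assume that $|\Delta|\le l$, and that
\[
|\Delta(\xi_1)+\Delta(\xi_2)+\Delta(\xi_3)-\Delta(\xi_4)|\le 2l
\]
for every numbered fan.
Then $\varphi$ and $\varphi'$ are isometric to tuples that agree in the last $m-l$ entries.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:weights}, $l-\Delta$ is the weight of a $2l$-tuple.
Its signature $2\Delta$ is that of $\varphi\perp-\varphi'$.
If $m>l$, then by (O1) we may assume that the last entries agree.
Deleting them does not change $\Delta$, and we conclude by induction on $m$.
\end{proof}

The next result is the most delicate one in this section.

\begin{proposition}\label{prop:five}
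Every $5$-tuple is isometric to a tuple with two equal entries.
\end{proposition}

\begin{proof}
Adding one function from $\Sigma$ to all entries respects isometry and equality of entries.
Adding the sum of the entries, we may assume that our tuple $(f_1,\dots,f_5)$ has sum zero.
Then its weight $n$ takes the values $0,2,4$.
The \emph{type} of a pair or of a fan is the list of values of $n$ on it.
By \eqref{eq:bal} there are no fans of the types
\begin{equation}\label{eq:forbidden}
(0,0,0,2),\quad(0,0,0,4),\quad(0,0,2,4),\quad(0,4,4,4).
\end{equation}
Let $B=\{n=4\}$, and let $A_0$ be the union of $\{n=0\}$ and of all fans of type $(0,2,2,2)$.
It suffices to find $f\in\Sigma$ such that
\begin{enumerate}
\item[(a)] $f=0$ on $A_0$ and $f=1$ on $B$;
\item[(b)] $f$ is not identically $1$ on any fan of type $(2,2,2,4)$.
\end{enumerate}
Indeed, regarding $f$ as integer valued, we see that $n-2f$ takes the values $0,2$.
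By Proposition \ref{prop:weights} it is the weight of a $3$-tuple $\psi$,
unless it takes the value $2$ exactly once on some fan.
On such a fan, $(n,f)$ equals $(2,0)$ or $(4,1)$ at one point, and $(0,0)$ or $(2,1)$ at the other three.
Since $f$ has even sum, the fan has type $(0,0,0,2)$, or type $(0,0,2,4)$,
or type $(0,2,2,2)$ with $f\not\equiv0$, or type $(2,2,2,4)$ with $f\equiv1$.
All four cases are excluded. Hence our tuple is isometric to $(f,f)\perp\psi$.

We construct $f$ by applying Proposition \ref{prop:sep} twice.

\emph{First separation.}
Let $A_1$ be the union of the pairs of type $(2,2)$
that form a block together with a pair of type $(2,4)$ and a pair of type $(4,4)$.
The sets $A_0$ and $A_1$ are closed.
Indeed, for the types in question the relations defining $Z$ force the orderings to be distinct,
so the fans and blocks concerned form closed subsets of $\Omega^4$ and $\Omega^6$.

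We separate $A_0\cup A_1$ from $B$ on a given fan $F$.
For each point of $F\cap(A_0\cup A_1)$ with $n=2$, choose a \emph{witness},
that is, a fan or a block as in the definition of $A_0$ or $A_1$.
Let $Y$ be a finite subspace containing $F$ and the witnesses, decomposed as in Lemma \ref{lem:blocks}.
We define a function in $\Sigma|_Y$ as follows.
\begin{itemize}
\item At a single point it equals $1$ if and only if the point is in $B$.
\item On a block with no pair of type $(0,4)$,
it equals $1$ on the pairs meeting $B$ and $0$ on the other pairs.
\item In a block with a pair of type $(0,4)$, all pairs have type $(0,4)$, $(2,2)$ or $(2,4)$, by \eqref{eq:forbidden}.
We give the two points of each pair different values, with the value $1$ on $B$.
\end{itemize}
This function is $1$ on $B\cap Y$ and is $0$ where $n=0$.
A witness for $A_0$ is the union of two pairs of $Y$, of types $(0,2)$ and $(2,2)$.
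The three pairs of a witness for $A_1$ are pairs of one block of $Y$,
because each of them is an intersection of two fans.
So every witness lies in a block with no pair of type $(0,4)$,
and our function vanishes on $F\cap(A_0\cup A_1)$.
By Proposition \ref{prop:sep} there is $g\in\Sigma$ with $g=0$ on $A_0\cup A_1$ and $g=1$ on $B$.

\emph{Second separation.}
Call $(g(\xi),f_1(\xi),\dots,f_5(\xi))$ the \emph{key} of $\xi$, and order the keys lexicographically.
Let $A_2$ be the set of points which, in some fan of type $(2,2,2,4)$,
have the least key among the three points with $n=2$.
It is closed, for the same reason as before.
We separate $A_0\cup A_2$ from $B$ on a given fan $F$.
Again choose witnesses for the points of $F\cap(A_0\cup A_2)$ with $n=2$,
and a finite subspace $Y$ containing them and $F$.

At the single points of $Y$ we use $g$.
We also use $g$ on each block that contains no fan of type $(2,2,2,4)$ with $g\equiv1$.
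In a witness for $A_2$ lying in such a block, the point with $n=2$ of least key has $g=0$, as required.

Any other block contains a pair of type $(2,4)$ and a pair of type $(2,2)$, with $g\equiv1$ on both.
It has no pair of type $(0,0)$, by \eqref{eq:forbidden}.
It has no pair of type $(0,4)$, because $g$ has sum zero on all its pairs.
It has no pair of type $(0,2)$ or $(4,4)$,
because otherwise the above pair of type $(2,2)$ would lie in $A_0\cup A_1$.
Thus all its pairs have type $(2,2)$ or $(2,4)$, and it contains no witness for $A_0$.
The sum of the two keys in a pair is the same for all pairs, and it is nonzero for a pair of type $(2,4)$.
So the two keys in any pair differ.
In a pair of type $(2,4)$ we give the value $0$ to the point with $n=2$.
In a pair of type $(2,2)$ we give it to the point with the smaller key.
The other point of each pair gets the value $1$.
In any fan of type $(2,2,2,4)$ in this block, the point with $n=2$ of least key then has the value $0$.

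We have obtained a function in $\Sigma|_Y$ that separates $A_0\cup A_2$ from $B$ on $F$.
By Proposition \ref{prop:sep} there is $f\in\Sigma$ with $f=0$ on $A_0\cup A_2$ and $f=1$ on $B$.
It satisfies (a) and (b).
\end{proof}


\section{Reeder puzzles over a space of orderings}
\label{sec:puzzles}

In this section $G={}_tG_0$ is simply-laced, with $\tau=1$.
Let $\Phi$ be its root system and $Q$ the root lattice.
We identify roots with coroots, so that $V=Q/2Q$.

\subsection{Steps}
Let $\Psi\subset\Phi$ be an irreducible subsystem of type $\tA$ or $\tD$
whose simple roots are linearly independent in $V$, and let $V_\Psi$ be their span.
We say that $a,b\in\Sigma\otimes V$ differ by a \emph{step along $\Psi$} if $b-a\in\Sigma\otimes V_\Psi$
and, for every $\xi\in\Omega$, one can pass from $a(\xi)$ to $b(\xi)$
by the moves \eqref{eq:move} for the simple roots $\alpha$ of $\Psi$.
The sequence of moves may depend on $\xi$.
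We write $a\approx b$ if $a$ and $b$ are joined by finitely many steps.

\begin{lemma}\label{lem:step}
If $x,y\in H^1(k,V)$ have signs $a\approx b$, then $x$ and $y$ have the same image in $H^1(k,G)$.
\end{lemma}

\begin{proof}
First suppose that $a$ and $b$ differ by a step along $\Psi$ and that $y-x\in H^1(k,V_\Psi)$.
The Galois group acts on the roots of the twisted group ${}_xG$ by $\pm1$.
Hence the root subgroups for $\Psi$ generate a $k$-subgroup of ${}_xG$.
Its simply connected covering $H$ is of type $\tA$ or $\tD$, and it is split by $K$, so it is not trialitarian.
It is a group as in Construction \ref{con:models},
with space of labelings $V_\Psi$ and with coloring $t_\alpha+\langle\alpha,a\rangle$.
By the definition of a step, for $\xi\in\Omega$ the labeling $b(\xi)-a(\xi)$ lies in the class of zero for $H$.
By Proposition \ref{prop:labelings}, the image of $y-x$ in $H^1(k_\xi,H)$ is trivial for all $\xi\in\Omega_k$.
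By Theorem \ref{thm:BP}, its image in $H^1(k,H)$ is trivial, and so is its image in $H^1(k,{}_xG)$.
Untwisting, we find that $y$ and $x$ have the same image in $H^1(k,G)$.

Apply this with $\Psi=\{\pm\alpha\}$ and $a=b$, for each simple root $\alpha$ in turn.
We see that the image of $x$ depends only on its sign.
For an arbitrary step we may therefore choose $y$ with $y-x\in H^1(k,V_\Psi)$, and the lemma follows.
\end{proof}

\subsection{Coordinates for type $\tE$}
From now until the end of Section \ref{sec:E8}, $\Phi$ is of type $\tE_m$ with $m=6,7,8$.
The lattice $\Lambda$ of type $\tE_8$ contains the lattice of type $\tA_8$ with index $3$.
Hence $U=\Lambda/2\Lambda$ is the space of vectors of even weight in $\F^9$,
which we also write as subsets of $\{1,\dots,9\}$.
It carries the quadratic form $q(v)=|v|/2\bmod 2$,
whose polar form $\langle u,v\rangle=|u\cap v|\bmod2$ is nondegenerate.
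The $120$ pairs of opposite roots correspond bijectively to the vectors of weights $2$ and $6$,
and we name the roots accordingly.
Two nonproportional roots are orthogonal if and only if they are orthogonal in $U$.

We take for $\tE_7$ the roots orthogonal to $\{8,9\}$,
and for $\tE_6$ the roots orthogonal to $\{7,8\}$ and $\{8,9\}$.
Then $V$ is the following subspace $V_m$ of $U$:
\begin{align*}
V_6&=\{v\mid v_7=v_8=v_9\}, & V_6^\perp&=\{v\mid v_1=\dots=v_6=0\},\\
V_7&=\{v\mid v_8=v_9\}, & V_7^\perp&=\{v\mid v_1=\dots=v_7=0\},\\
V_8&=U, & V_8^\perp&=0 .
\end{align*}
Choose $a_*\in\Sigma\otimes U$ with $\langle\alpha,a_*\rangle=t_\alpha$ for all $\alpha\in\Phi$.
The translation $a\mapsto a_*+a$ turns the moves \eqref{eq:move}
into the reflections $r_\alpha(v)=v+\langle\alpha,v\rangle\alpha$ of $U$.
We therefore use the word \emph{labeling} for any element $a=(a_1,\dots,a_9)$ of $\Sigma\otimes U$.
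Two labelings differ by a step along $\Psi\subset\tE_m$ if their difference lies in $\Sigma\otimes V_\Psi$
and their values at each $\xi$ are conjugate under the Weyl group of $\Psi$.
We write $\approx_m$ for the resulting equivalence relation.
Clearly $\approx_6$ implies $\approx_7$, which implies $\approx_8$.

We call two labelings $a,b$ \emph{$m$-similar} if
\begin{enumerate}
\item[(S1)] $b-a\in\Sigma\otimes V_m$;
\item[(S2)] $q(a(\xi))=q(b(\xi))$ for all $\xi$;
\item[(S3)] $a(\xi)=b(\xi)$ whenever one of these vectors lies in $V_m^\perp$.
\end{enumerate}
This is an equivalence relation.
Labelings whose values at each $\xi$ are conjugate under $W(\tE_m)$ are $m$-similar.
In particular, steps along subsystems of $\tE_m$ preserve the $m$-similarity class.

\begin{theorem}\label{thm:puzzle}
For $m=6,7,8$, if $a$ and $b$ are $m$-similar, then $a\approx_m b$.
\end{theorem}

The proof occupies Sections \ref{sec:E6}--\ref{sec:E8}. It uses three operations.

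First, $a\approx_m wa$ for every $w\in W(\tE_m)$, since a reflection is a step along a subsystem of type $\tA_1$.

Second, we may replace $(a_1,\dots,a_r)$ by any isometric $r$-tuple,
where $r\le m$ for $m=6,7$, and $r\le9$ for $m=8$.
This is a step along $\tA_{r-1}$, whose reflections are the transpositions of these coordinates.
We call it an \emph{$\tA$-step}.

The third operation is given by the following lemma.

\begin{lemma}\label{lem:shift}
Let $m=6$ or $7$, and let $C\subset\Omega$ be a clopen set that meets no fan in exactly three points.
Let $a,b$ be labelings with $a_j=b_j$ for $j>m$,
such that the weight of $(b_1,\dots,b_m)$ exceeds that of $(a_1,\dots,a_m)$ by $4\cdot\one_C$.
Assume that $a(\xi),b(\xi)\notin V_m^\perp$ for $\xi\in C$.
Then $a\approx_m b$.
\end{lemma}

\begin{proof}
By the assumption on $C$, Lemma \ref{lem:common} applies with $l=4$.
After $\tA$-steps, which preserve the hypotheses, we may assume that $a_j=b_j$ for $j>4$.
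Set $\lambda=\{1,2,3,4\}$.
For $\xi\notin C$, the vectors $a(\xi)$ and $b(\xi)$ differ by a permutation of the first four coordinates.
For $\xi\in C$, the first four coordinates of $a(\xi)$ vanish and $b(\xi)=a(\xi)+\lambda$.

Consider the roots
\[
\{1,2\},\quad\{3,4\},\quad\{2,3\},\quad\{3,4,5,7,8,9\},\quad\{5,6\},\quad\{5,7\},
\]
omitting the last one if $m=6$.
They lie in $\tE_m$ and are linearly independent in $U$.
The first two are joined to the third, and from the third on they form a chain.
With suitable signs they are thus the simple roots of a subsystem $\Psi$ of type $\tD_{m-1}$.
They are all orthogonal to $\lambda$.
Comparing dimensions, we obtain $V_\Psi=V_m\cap\lambda^\perp$, and so $V_\Psi^\perp=V_m^\perp+\F\lambda$.

We show that $a$ and $b$ differ by a step along $\Psi$.
Their difference lies in the span of the first three roots,
and the corresponding reflections take care of the points $\xi\notin C$.
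Let $\xi\in C$ and $v=a(\xi)$.
Neither $v$ nor $v+\lambda$ is in $V_m^\perp$, so $\langle\alpha,v\rangle=1$ for some $\alpha\in\Psi$.
In the usual coordinates for type $\tD$ we have $\alpha=\pm\varepsilon_i\pm\varepsilon_j$.
The vector $\lambda$, being the sum of the first two simple roots, is the class of each $2\varepsilon_j$.
Changing one sign in $\alpha$, we obtain a root $\alpha'\in\Psi$ orthogonal to $\alpha$, with class $\alpha+\lambda$.
Since $\langle\lambda,v\rangle=0$, we have $\langle\alpha',v\rangle=1$.
Hence $r_\alpha r_{\alpha'}(v)=v+\lambda=b(\xi)$.
\end{proof}

For $v\in U$ we set
\[
\nu(v)=\begin{cases}0&\text{if }v=0,\\ 2&\text{if }q(v)=1,\\ 4&\text{if }q(v)=0,\ v\ne0.\end{cases}
\]
This is a function of the weight of $v$ as in Lemma \ref{lem:fold}.
By that lemma and Proposition \ref{prop:weights}, for every labeling $a$ there is a labeling $a^\circ$
of weight $\nu(a)$ that is supported on the first six coordinates.
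We call $a^\circ$ a \emph{reduced form} of $a$.
Up to an $\tA$-step, it depends only on the function $\nu(a)$.


\section{Groups of type $\tE_6$}
\label{sec:E6}

\begin{proposition}\label{prop:E6}
If $a\in\Sigma\otimes V_6$, then $a\approx_6 a^\circ$.
\end{proposition}

\begin{proof}
Steps do not change $\nu(a)$.
By Proposition \ref{prop:five}, after an $\tA$-step we have $a_1=a_2$.
This means that $a$ is orthogonal to the root $\{1,2\}$.
Since $W(\tE_6)$ is transitive on the roots, we may assume instead that $a$ is orthogonal to the root $\{1,\dots,6\}$.
Then $a_7+a_8+a_9=0$, and hence $a_7=a_8=a_9=0$.

Let $C$ be the set where $a$ has weight $6$, that is, where it equals $\{1,\dots,6\}$.
The values of $a$ on a fan have sum zero, so $C$ meets no fan in exactly three points.
The weight of $a$ exceeds that of $a^\circ$ by $4\cdot\one_C$.
On $C$, neither labeling takes values in $V_6^\perp$.
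Lemma \ref{lem:shift} gives $a\approx_6a^\circ$.
\end{proof}

We have $U=V_6\oplus V_6^\perp$,
and the steps for $\tE_6$ commute with translations by $\Sigma\otimes V_6^\perp$.
Applying the proposition to the component in $V_6$, we obtain:

\begin{corollary}\label{cor:E6}
Every labeling is $\approx_6$-equivalent to a labeling $a$
for which the weight of $(a_1,\dots,a_6)$ takes only the values $0,2,4$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:puzzle} for $m=6$]
By (S1), the components of $a$ and $b$ in $V_6^\perp$ agree, and we may subtract them.
Then $a,b\in\Sigma\otimes V_6$, and $\nu(a)=\nu(b)$ by (S2) and (S3).
By Proposition \ref{prop:E6}, both labelings are equivalent to the same reduced form.
\end{proof}


\section{Groups of type $\tE_7$}
\label{sec:E7}

In this section $n(a)$ denotes the weight of $(a_1,\dots,a_7)$.
It vanishes exactly where $a$ takes values in $V_7^\perp$.

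\begin{lemma}\label{lem:E7}
Every labeling is $\approx_7$-equivalent to a labeling $a$
for which $n(a)$ takes only the values $0,2,3,4,5$.
\end{lemma}

\begin{proof}
Let $a$ be as in Corollary \ref{cor:E6}.
Then $n(a)\le5$, and $C=\{n(a)=1\}$ is the set where $(a_1,\dots,a_7)=(0,\dots,0,1)$.
Hence $C$ meets no fan in exactly three points.
By Lemma \ref{lem:fold} and Proposition \ref{prop:weights},
the function $n(a)+4\cdot\one_C$ is the weight of a $7$-tuple.
Appending $a_8,a_9$ to it, we obtain a labeling $b$.
Neither $n(a)$ nor $n(b)$ vanishes on $C$, so $a\approx_7b$ by Lemma \ref{lem:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:puzzle} for $m=7$]
We may assume that both $a$ and $b$ are as in Lemma \ref{lem:E7}.
By (S1) we have $a_8+b_8=a_9+b_9$; denote this function by $e$.

Where $e=0$, condition (S2) gives $n(a)\equiv n(b)\pmod4$,
and by (S3) the two numbers vanish simultaneously. Hence $n(a)=n(b)$ there.
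Where $e=1$, the values of $a$ and $b$ differ, so $n(a)$ and $n(b)$ are nonzero by (S3).
Thus $n(a)$ and $7-n(b)$ both lie between $2$ and $5$ there.
Consequently, the weights of the tuples
\[
(a_1,\dots,a_7)\qquad\text{and}\qquad(b_1+e,\dots,b_7+e)
\]
differ everywhere by at most $3$.
Lemma \ref{lem:common} applies with $l=6$.
Adding $e$ to all entries respects isometry,
so after $\tA$-steps on $a$ and on $b$ we have $a_7=b_7+e$.
These steps do not change $n(a)$ and $n(b)$.

Now $b-a\in\Sigma\otimes V_6$.
If $a(\xi)\in V_6^\perp$, then $n(a)(\xi)\le1$, hence $n(a)(\xi)=0$.
Thus $a(\xi)\in V_7^\perp$, and $a(\xi)=b(\xi)$.
The same holds with $a$ and $b$ interchanged.
Therefore $a$ and $b$ are $6$-similar, and $a\approx_6b$ by Section \ref{sec:E6}.
\end{proof}


\section{Groups of type $\tE_8$}
\label{sec:E8}

\begin{proposition}\label{prop:E8}
For every labeling $a$ we have $a\approx_8a^\circ$.
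\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:five} to the coordinates $1,\dots,5$, and then to the coordinates $3,\dots,7$.
After these $\tA$-steps, $a_1=a_2$ and $a_3=a_4$, so $a$ is orthogonal to $\{1,2,3,4\}$.
The reflection in the root $\{4,\dots,9\}$, followed by the transposition of $4$ and $9$,
takes $\{1,2,3,4\}$ to $\{1,\dots,8\}$.
We may thus assume that $a$ is orthogonal to $\{1,\dots,8\}$, that is, $a_9=0$.

We also have $a^\circ_9=0$.
At each point, the weight of $a$ exceeds that of $a^\circ$ by $0$ or $4$.
Apply Lemma \ref{lem:common} with $l=7$ to the first eight coordinates.
By $\tA$-steps we pass from $a$ and $a^\circ$ to labelings $b$ and $b'$
with $b_8=b_8'$ and $b_9=b_9'=0$.
Then $b'-b\in\Sigma\otimes V_7$ and $\nu(b)=\nu(b')$.
The only vector in $V_7^\perp$ with ninth coordinate $0$ is zero, and $b$ and $b'$ vanish at the same points.
Hence $b$ and $b'$ are $7$-similar, and $b\approx_7b'$ by Section \ref{sec:E7}.
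\end{proof}

If $a$ and $b$ are $8$-similar, then $\nu(a)=\nu(b)$, and they have a common reduced form.
This completes the proof of Theorem \ref{thm:puzzle}.


\section{The localization map}
\label{sec:proofs}

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
The group $G$ is a product of absolutely simple groups and of groups $R_{K/k}G'$.
For the latter, $H^1(K/k,\cdot\,)$ is trivial by Shapiro's lemma.
So let $G={}_{t\tau}G_0$ be absolutely simple.
Consider two classes in $H^1(K/k,G)$ with the same localization.
By Proposition \ref{prop:labelings} they come from elements $x,y\in H^1(k,V)$
whose signs $a,b$ are Reeder equivalent at every $\xi\in\Omega$.

If $G$ is not of type $\tE$, we apply Theorem \ref{thm:BP}.
Let $G$ be of type $\tE_6$ with $\tau\ne1$.
Then $V$ lies in the subgroup $H\subset G$ of type $\tA_2$ corresponding to $D^\tau$,
and $H$ has the same puzzles as $G$.
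Hence $x$ and $y$ have the same localization in $H$.
By Theorem \ref{thm:BP} they have the same image in $H^1(k,H)$, and so in $H^1(k,G)$.

Finally, let $G$ be of type $\tE_m$ with $\tau=1$.
Then $a_*+a$ and $a_*+b$ are $m$-similar.
By Theorem \ref{thm:puzzle} we have $a\approx b$, and we apply Lemma \ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HP}]
We have $\operatorname{cd}K(\ii)\le2$.
Serre's Conjecture~II holds for split groups without factors of type $\tE_8$,
see \cite{BP1,Ch2,Gi1} and the survey \cite{Gi2}.
With our assumption, this gives $H^1(K(\ii),G)=1$.
For $K=k(\ii)$ the assertion now follows from Theorem \ref{thm:inj}.
In general, let $\gamma$ lie in the kernel of $\loc$.
Then $\gamma_K$ is trivial over $K(\ii)$ and over all real closures of $K$.
So $\gamma_K$ is trivial: either $\ii\in K$, or we apply Theorem \ref{thm:inj} to $K(\ii)/K$.
Applying the theorem to $K/k$, we conclude that $\gamma$ is trivial.
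\end{proof}

\subsection{The image}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Here $K=k(\ii)$ and $\Omega=\Omega_k$. Injectivity is Theorem \ref{thm:inj}.
By Proposition \ref{prop:labelings}, the image consists of the maps $\xi\mapsto[a(\xi)]$ with $a\in\Sigma\otimes V$.
We call these maps \emph{realizable}. They are clearly admissible.
Let $c$ be admissible; we show that it is realizable, and we may assume that $\Omega\neq\emptyset$.

The question concerns only the colored diagram $D^\tau$, which is empty or connected.
We may therefore assume that $\tau=1$.
Let $Q^\vee$ be the coroot lattice.
Choose a coweight $\omega$ with $\langle\alpha,\omega\rangle\equiv t_\alpha\pmod2$ for all roots $\alpha$.
Translation by $\omega$ identifies the puzzle with the action of the Weyl group on
$V_\omega=(\omega+Q^\vee)/2Q^\vee$.
Changing $\omega$ by an element of $Q^\vee$ translates the puzzle by a constant labeling.
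This affects neither admissibility nor realizability.
We may also replace $\omega$ by $3\omega$.
Hence we may assume that $\omega$ is zero or minuscule, and zero for type $\tE_6$.
We consider cases.

\emph{Type $\tA_{N-1}$, and type $\tC_N$ with $\omega=0$.}
The set $V_\omega$ consists of the vectors of $\F^N$ whose weight has a given parity,
respectively of all vectors of $\F^N$.
The classes are the sets of vectors of a given weight.
Since $c$ is admissible, its weights on each fan are $N$-balanced, and we apply Proposition \ref{prop:weights}.
For $\tC_N$ with $\omega\ne0$ there is only one class \cite[Section 9.4]{BE}.

\emph{Types $\tB_N$ and $\tD_N$ with $\omega\in\{0,\varepsilon_1\}$.}
Here $Q^\vee\subset\Z^N$ is the lattice of vectors with even sum.
Reduction modulo $2$ maps $V_\omega$ onto the vectors of $\F^N$ whose weight has a given parity.
The fibers are the pairs $\{v,v+\lambda\}$, where $\lambda=2\varepsilon_1$.
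Changing the sign of the $j$-th coordinate adds $v_j\lambda$ to $v$.
Hence the elements of a given weight form one class,
except for the weight $0$ and, in type $\tD_N$, the weight $N$.
For these exceptional weights each element is a class by itself.

By Proposition \ref{prop:weights} there is $a\in\Sigma\otimes V$
whose class at each point has the same weight as $c$.
On the clopen set $Y$ where this weight is exceptional, we have $c(\xi)=\{a(\xi)+e(\xi)\lambda\}$
with a locally constant function $e\colon Y\to\F$.
By admissibility, $e$ has sum zero over every fan in $Y$.
By Proposition \ref{prop:sep} it extends to an element $e\in\Sigma$, and $a+e\lambda$ realizes $c$.

\emph{Type $\tD_N$ with a half-spin coweight $\omega$, and type $\tE_7$ with $\omega\ne0$.}
There are two classes, distinguished by the parity of the number of components of a labeling
\cite[Sections 10.3 and 12.4]{BE}.
The unique black vertex is an end of a subdiagram of type $\tA_3$.
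The two classes of this subdiagram, of weights $1$ and $3$ in $\F^4$, map onto the two classes of $D$.
Any four numbers from $\{1,3\}$ are $4$-balanced.
By Proposition \ref{prop:weights}, every locally constant map $c$ is realizable.

\emph{Types $\tG_2$ and $\tF_4$.}
The puzzle for $\tG_2$ is that for $\tA_2$.
For $\tF_4$ there is a plane $P\subset V$ such that the classes are
$\{0\}$, $P\smallsetminus\{0\}$ and $V\smallsetminus P$ \cite[Section 14.1]{BE}.
Write $V=P\oplus P'$.
Neither of the sets $\{\xi\mid c(\xi)=\{0\}\}$ and $\{\xi\mid c(\xi)\subset P\}$ meets a fan in exactly three points.
By Proposition \ref{prop:weights} with $N=3$ and weights $0,2$,
they are the zero sets of some $a\in\Sigma\otimes P$ and $a'\in\Sigma\otimes P'$, respectively.
Then $a+a'$ realizes $c$.

\emph{Types $\tE_6$ and $\tE_8$.}
There are three classes (Reeder \cite{Re}, see \cite[Sections 11.1 and 13.1]{BE}),
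so they are the level sets of the invariant $\nu$.
By Lemma \ref{lem:fold} and Proposition \ref{prop:weights}, $\nu\circ c$ is the weight of a $6$-tuple.
Extended by zero, this tuple realizes $c$.

\emph{Type $\tE_7$ with $\omega=0$.}
Let $z=\{8,9\}\in V_7$; it is a fixed labeling.
There are four classes \cite[Section 12.1]{BE},
so they are $\{z\}$ and the level sets of $\nu$ on $V_7\smallsetminus\{z\}$.
By admissibility and Proposition \ref{prop:sep}, there is $e\in\Sigma$
equal to $0$ where $c=\{0\}$ and to $1$ where $c=\{z\}$.
Translation by $z$ permutes the classes.
The map $c+ez$ is admissible and never takes the value $\{z\}$.
As in the preceding case it is realized by a $6$-tuple $a$, and then $a+ez$ realizes $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E8}]
Let $G$ be the compact group of type $\tE_8$.
Since $G=\Aut\,G$, its $k$-forms are classified by $H^1(k,G)$.
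If $\ii\in k$, this set is trivial by \cite{dJHS,CGP}, and $\Omega_k=\emptyset$.
Otherwise, by Corollary \ref{cor:HP} and Theorem \ref{thm:image}, it is the set of admissible maps $c$.
By the proof above, a locally constant map $c$ is admissible
if and only if $\nu\circ c$ is $6$-balanced on every fan.
The compact form corresponds to $\nu=0$.
The quadruples from $\{0,2,4\}$ that are not $6$-balanced are $(0,0,0,2)$, $(0,0,0,4)$ and $(0,0,2,4)$.
These are exactly the quadruples excluded in the statement.
\end{proof}


\section{Rational maps to real homogeneous spaces}
\label{sec:hom}

\subsection{Describing the orbits}
Let $H\subset G$ be simply connected semisimple $\R$-groups, and set $X=G/H$.
By \cite[Lemma 16.1]{BE}, the connected components of $X(\R)$ are the orbits of $G(\R)$. Hence
\[
\pi_0(X(\R))=\ker\big[H^1(\R,H)\to H^1(\R,G)\big].
\]
Let $S$ be a geometrically integral real surface, and let $k=\R(S)$.
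A rational map $x\colon S\dashrightarrow X$ defines a class in $H^1(k,H)$,
whose localization is a map
\[
c_x\colon\Omega_k\to\pi_0(X(\R)).
\]
It records which part of $S(\R)$ is sent to each component, up to subsets of dimension at most $1$.
We call a map $\Omega_k\to\pi_0(X(\R))$ \emph{admissible}
if its projection to each absolutely simple factor of $H$ is admissible.

\begin{theorem}\label{thm:hom}
The map $x\mapsto c_x$ induces a bijection of $G(k)\backslash X(k)$
onto the set of admissible maps $\Omega_k\to\pi_0(X(\R))$.
\end{theorem}

\begin{proof}
By \cite[I.5.4, Corollary 1 of Proposition 36]{Se},
the set of orbits is the kernel of $H^1(k,H)\to H^1(k,G)$.
The factors of the form $R_{\C/\R}G'$ have trivial $H^1$ over $\R$, and over $k$ by \cite{dJHS}.
By Corollary \ref{cor:HP} and Theorem \ref{thm:image},
$H^1(k,H)$ is the set of admissible maps $\Omega_k\to H^1(\R,H)$.
By Corollary \ref{cor:HP} for $G$, such a class is trivial in $H^1(k,G)$
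if and only if all its values are trivial in $H^1(\R,G)$.
\end{proof}

\subsection{An example of type $\tE_7$}
Let $G=EV$, and let $H=\mathbf{SU}(3)\times\mathbf{SU}(1,4)$ be the subgroup considered in \cite[Section 16.4]{BE}.
It is shown there that $X(\R)$ has three components.
The representatives listed there have weights $(0,1)$, $(2,3)$ and $(0,5)$ in $\F^3\times\F^5$.
Call the corresponding components $X_1$, $X_3$ and $X_5$.
By Proposition \ref{prop:weights} with $N=3$ and $N=5$,
a locally constant map is admissible if and only if on every fan one of the following holds:
\begin{itemize}
\item $X_3$ occurs at least twice;
\item $X_3$ does not occur, and $X_5$ occurs an even number of times.
\end{itemize}

Let $S$ be the plane with coordinates $u,v$.
The four orderings of $\R((u))((v))$ give a fan of $k$ with one point in each quadrant.
Hence no rational map $S\dashrightarrow X$ sends the first quadrant into $X_5$ and the other three into $X_1$.
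On the other hand, on any fan the values of $(\operatorname{sign}u,\operatorname{sign}v)$
either coincide in pairs or are all distinct.
Hence there is a rational map sending the four quadrants into $X_1$, $X_3$, $X_5$, $X_3$, respectively.
By Theorem \ref{thm:hom}, it is unique up to the action of $G(k)$.


\end{document}
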